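\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Xbb}{X_o^{\mathrm{bb}}}
\newcommand{\Xj}{X_o^{j_{\mathcal K}}}
\newcommand{\Zss}{Z^{\mathrm{ss}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

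\title[Rational Elliptic Surfaces and the Graph of the Discriminant]
{K-Moduli of Rational Elliptic Surfaces via the Graph of the Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J27; Secondary 14L24, 14D20, 14E30}
\keywords{Rational elliptic surfaces, K-moduli, variation of GIT, ball quotients}

\begin{abstract}
Hattori and Maeda showed that the K-moduli spaces $\M_t$ of log quasimaps
attached to rational elliptic surfaces are the ample models of
$\LL+\frac t2\Delta(6)+\frac t3\Delta(9)$ on the Heckman--Looijenga ball
quotient. We give a short proof of their theorem, including finite generation,
the identification of the first chamber with the semi-toroidal
compactification, and the stabilization of the section rings for $t\ge1$.

Every $\M_t$ is a GIT quotient of one variety, the normalized graph of the
Weierstrass discriminant. The ball quotient is the orbit space of an open
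subset of this variety whose complement has codimension at least two.
An elementary Jacobian identity controls the exceptional divisor and locates
the walls. No Borcherds products, Picard numbers or general existence theorems
for K-moduli are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two compactifications of the moduli space of rational elliptic surfaces}

A moduli space that is open both in a GIT quotient and in an arithmetic
quotient inherits two compactifications, and often neither maps to the other.
The Hassett--Keel--Looijenga program of Laza--O'Grady \cite{LO19} seeks to
factor the birational map between them through the ample models of a segment of
divisors, built from the automorphic line bundle and Heegner divisors.
For certain K3 surfaces this has been done by variation of GIT \cite{LO21} and
by K-moduli wall crossing \cite{ADL23}.

Consider rational elliptic surfaces in Weierstrass form,
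\[
 y^2=x^3+3f_0x+2f_1,\qquad \delta:=f_0^3+f_1^2,
\]
where $f_0$ and $f_1$ are binary forms of degrees four and six.
Those with squarefree discriminant $\delta$ have an eight-dimensional moduli
space $\M$. The invariant theory of the pair $(f_0,f_1)$ gives Miranda's
compactification $\M^M$ \cite{Mir81}. The invariant theory of $\delta$ gives a
second compactification $\M^*$, which Heckman--Looijenga \cite{HL02} identified
with the Baily--Borel compactification $\Xbb$ of a ball quotient $X_o$.
We write $\LL$ for the automorphic $\Q$-line bundle of weight one.

The complement of $\M$ in $X_o$ consists of four Heegner divisors $\Delta(d)$,
$d=6,9,15,18$. To the arrangement $\mathcal K$ lying over
$\Delta(6)\cup\Delta(9)$, Looijenga \cite{Loo03} attached a semi-toroidal
modification $\Xj\to\Xbb$ and a further birational model
$\widehat X_o^{\mathcal K}$, which is isomorphic to $\M^M$.

\subsection{The interpolation by quasimap K-moduli}

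Hattori--Maeda \cite{HM26a} connected $\M^*$ to $\M^M$ by modular
compactifications $\M_t$, $0\le t\le1$. They give the divisor of $\delta$ the
coefficient $(1-t)/12$ and the quasimap $[f_0^3:\delta]$ the weight $t/12$, and
they normalize the closure of $\M$ in the resulting K-moduli space.
Their main theorem compares $\M_t$ with the divisor
\[
 A_t:=\LL+\frac t2\Delta(6)+\frac t3\Delta(9).
\]

Their proof rests on the moduli and wall-crossing theory of \cite{HM26b}.
It follows each boundary divisor of a space of stable maps through all the
walls, obtains Picard numbers from two Borcherds products, and then determines
the Hodge polarization by test curves. The section rings of the $A_t$ are
computed last, chamber by chamber.

\subsection{Main results}

We prove the same theorem by computing all the section rings at once.

\begin{thm}[{Hattori--Maeda \cite[Theorem 1.2]{HM26a}}]\label{thm:main}
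\leavevmode
\begin{enumerate}
\item The bigraded $\C$-algebra $R(X_o;A_0,A_1)$ is finitely generated.
\item For $t\in[0,1]\cap\Q$, the identity of $\M$ extends to an isomorphism
$\M_t\cong\Proj R(X_o,A_t)$.
\item We have $\M_0\cong\M^*\cong\Xbb$ and
$\M_1\cong\M^M\cong\widehat X_o^{\mathcal K}$, and $\M_t\cong\Xj$ for
$0<t<\frac17$.
\item For rational $t\ge1$, the inclusion
$R\bigl(X_o,\LL+\frac16\Delta(6)+\frac13\Delta(9)\bigr)\subset R(X_o,A_t)$
is an equality. Hence the ample model of $A_t$ is $\M^M$.
\end{enumerate}
\end{thm}

Let $Z$ be the normalized graph of the rational map
$(f_0,f_1)\mapsto[\delta]$, and let $E$ be its exceptional divisor.
The inequality defining K-semistability is a Hilbert--Mumford inequality, so
$\M_t$ is a GIT quotient of $Z$ by $\SL_2$. We show that $X_o$ is the orbit
space of an open subset of $Z$ whose complement contains no divisor, and that
$E$ corresponds to $3\Delta(6)+2\Delta(9)$. Section rings on $X_o$ are then
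rings of invariants on $Z$, which gives (1) and (2) without crossing any wall.
The main tool for studying $Z$ is Lemma \ref{lem:key}, a consequence of the
chain rule.

The same lemma yields the wall crossing. We include it as a complement; it is
not used in the proof of Theorem \ref{thm:main}.

\begin{thm}[{cf.~\cite[Theorems 1.4 and 7.1]{HM26a}}]\label{thm:walls}
Put $(t_0,\dots,t_4)=(0,\frac17,\frac14,\frac13,1)$ and let
$s_i\in(t_{i-1},t_i)$.
\begin{enumerate}
\item The space $\M_{s_i}$ is independent of the choice of $s_i$, and there are
birational morphisms
\[
 \M_{t_{i-1}}\xleftarrow{\ \phi_i\ }\M_{s_i}\xrightarrow{\ \psi_i\ }\M_{t_i}.
\]
The pairs $(\psi_1,\phi_2)$ and $(\psi_2,\phi_3)$ are flips, and $\phi_4$ is an
isomorphism. The exceptional loci of $\psi_3$ and $\psi_4$ are the strict
transforms of $\Delta(6)$ and $\Delta(9)$, respectively.
\item For $t\in[0,1]\cap\Q$, the Hodge $\Q$-line bundle of $\M_t$ is
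$\Q$-linearly equivalent to the strict transform of $A_t$.
\end{enumerate}
\end{thm}

Beyond standard algebraic geometry, we quote only the results of
\cite{HL02,Loo03} stated in Section \ref{sec:ball}, on which \cite{HM26a} also
relies. No result of \cite{HM26a,HM26b} is assumed. Two ingredients are taken
from \cite{HM26a} and proved again here. The arcs in Examples \ref{ex:9} and
\ref{ex:6} are their Examples 7.10 and 7.9 in other coordinates, and the
ampleness argument in Proposition \ref{prop:cusp} shortens that of their
Section 4.4. Their automorphic results and their stratum-by-stratum description
of the models are not treated.

The general method also has precedents. Variation of GIT \cite{DH98,Tha96} was
used to construct ample models of other moduli spaces in \cite{CJL14,LO21}, and
comparing section rings outside codimension two is Looijenga's technique
\cite[Section 7]{Loo03}. A variety birational to $Z$ appears in
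\cite[Section 2.1]{HL02}. For marked points, the agreement of K-stability with
the GIT stability of Parker \cite{Par07} is noted in \cite{HM26b}.
Lemma \ref{lem:key} extends to the closure of the graph the familiar proof by
differentiation of Davenport's inequality \cite{Dav65}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the definitions and the quoted results.
Section \ref{sec:graph} studies $Z$ and relates it to $X_o$.
Theorem \ref{thm:main} is proved in Section \ref{sec:models}, and
Theorem \ref{thm:walls} in Section \ref{sec:walls}.

\section*{Notation and conventions}
The ground field is $\C$, and $G=\SL_2$.
\begin{enumerate}
\item $H_k$ is the space of binary forms of degree $k$ in $u,v$, and
$P_{12}=\PP(H_{12})$ is the space of lines in $H_{12}$. The \emph{type} of a
form is the list of the multiplicities of its roots. We put $\ord_p0=\infty$.
\item $P_{12}^{\mathrm s}$ is the GIT-stable locus, where all multiplicities
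are at most five. Its orbit space $\mathcal D^{\mathrm s}$ is open in
$\mathcal D^*=P_{12}\git G$.
\item For $\Q$-divisors on a normal variety $X$,
\[
 R(X,D)=\bigoplus_{k\ge0}H^0(X,\lfloor kD\rfloor),\qquad
 R(X;D,D')=\bigoplus_{k,l\ge0}H^0(X,\lfloor kD+lD'\rfloor).
\]
\item For a semiample linearized $\Q$-line bundle $L$ on a normal projective
$G$-variety $W$, we put $W\git_LG=\Proj R(W,NL)^G$ with $N$ sufficiently
divisible. Linearizations are unique, since $G$ has no nontrivial characters.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Section rings}\label{sec:rings}
It is enough to work in degrees divisible by a fixed integer $N$.
Indeed, $R(X;D,D')$ is a finite direct sum of modules over $R(X;ND,ND')$, one
for each residue class of bidegrees. If such a module contains a homogeneous
element $s\ne0$, then multiplication by $s^{N-1}$ embeds it in $R(X;ND,ND')$.
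So finite generation of the subring implies that of the whole ring.
Similarly, if $D\le D'$ and $R(X,ND)=R(X,ND')$, then taking $N$-th powers of
sections shows that $R(X,D)=R(X,D')$.

\subsection{K-stability of quasimaps and GIT}
Put $Q=P_{12}\times\PP(H_{12}^{\oplus2})$. A point $([F],[g_0:g_1])$ of $Q$ is
a divisor of degree twelve on $\PP^1$ together with a quasimap
$\PP^1\to[\mathbb A^2/\mathbb G_m]$ of degree twelve. For $p\in\PP^1$ put
\[
 m_p=\ord_pF,\qquad b_p=\min\{\ord_pg_0,\ord_pg_1\}.
\]
Give the divisor the coefficient $(1-t)/12$ and the quasimap the weight $t/12$.
By the definition in \cite[Section 2.3]{HM26a}, the point is
\emph{K-semistable} if for each $p$ some linear combination $g$ of $g_0,g_1$
satisfies $2\bigl(\frac{1-t}{12}\ord_pF+\frac t{12}\ord_pg\bigr)\le1$.
Equivalently,
\begin{equation}\label{eq:ss}
 (1-t)m_p+tb_p\le6\qquad\text{for all }p\in\PP^1.
\end{equation}
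This condition changes only at finitely many rational values of $t$, so we may
take $t$ rational throughout.

The K-moduli stack parametrizes $\PP^1$-fibrations with a relative divisor, a
line bundle and two sections, whose fibres satisfy \eqref{eq:ss}.
At $t=0$ the quasimap is forgotten, and at $t=1$ the divisor is forgotten.
The space $\M$ maps to the good moduli space of this stack by
$(f_0,f_1)\mapsto([\delta],[f_0^3:\delta])$, and $\M_t$ is the normalization of
the closure of its image.

\begin{lem}\label{lem:git}
Condition \eqref{eq:ss} is GIT semistability for $\OO_Q(1-t,t)$, and its strict
form is GIT stability. The good moduli space of the K-moduli stack is
$Q\git_{\OO(1-t,t)}G$.
\end{lem}

\begin{proof}
Let $0<t<1$. Up to conjugation and powers, a nontrivial one-parameter subgroup
of $G$ acts by $(u,v)\mapsto(su,s^{-1}v)$. If $p$ is the root of $u$, the
lowest weights occurring in $F$ and in $(g_0,g_1)$ are $2m_p-12$ and $2b_p-12$.
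So \eqref{eq:ss} is the Hilbert--Mumford criterion \cite[Theorem 2.1]{GIT}.
A family over $S$ with a trivialization of its $\PP^1$-fibration is the same as
a morphism $S\to Q^{\mathrm{ss}}$. The stack is therefore
$[Q^{\mathrm{ss}}/\PGL_2]$, whose good moduli space is the GIT quotient.
For $t=0,1$, the same argument applies to the relevant factor of $Q$, on which
(semi)stability is then understood.
\end{proof}

\subsection{Heckman--Looijenga's ball quotient}\label{sec:ball}

\begin{thm}[{\cite[Section 3.3, Lemma 7.2, Theorems 7.7, 9.2 and 9.3]{HL02}}]
\label{thm:HL}
The period map identifies $\M$ with the complement in $X_o$ of the four prime
divisors $\Delta(d)$. Moreover:
\begin{enumerate}
\item The discriminant extends to a finite morphism
$h\colon\Xbb\to\mathcal D^*$, birational onto its image, with
$h^{-1}(\mathcal D^{\mathrm s})=X_o$. In particular $\M_0=\M^*\cong\Xbb$.
\item The polarization of $\mathcal D^*$ induced by $\OO_{P_{12}}(1)$ pulls
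back to $6\LL$.
\item The images of general points of $\Delta(6)$ and $\Delta(9)$ have types
$(3,1^9)$ and $(2,2,1^8)$. Those of $\Delta(15)$ and $\Delta(18)$ have type
$(2,1^{10})$.
\end{enumerate}
\end{thm}

The factor $6$ in (2) arises because the period line of $F$ is spanned by
$F^{-1/6}dx$. Note also that $X_o$ is $\Q$-factorial, being a quotient of a
smooth variety by a finite group.

Let $V$ be the Hermitian space defining $X_o$, and regard the members of
$\mathcal K$ as hyperplanes in $V$. For a rational isotropic line $I\subset V$
put
\[
 J=I^\perp\cap\bigcap_{I\subset H\in\mathcal K}H,\qquad
 \mathbb A_I=\PP(V/J)\setminus\PP(I^\perp/J).
\]
Thus $\mathbb A_I$ is an affine space modelled on $I^\perp/J$.

\begin{thm}[{\cite[Section 4.3, Lemma 5.2, Corollary 7.2]{Loo03},
\cite[Proposition A.10]{HL02}}]\label{thm:Loo}
The variety $\Xj$ is normal, and $\nu\colon\Xj\to\Xbb$ is projective and an
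isomorphism over $X_o$. Moreover:
\begin{enumerate}
\item The fibre of $\nu$ over the cusp of $I$ is a finite quotient of an
abelian torsor $T_I$ with universal cover $\mathbb A_I$. Its dimension is one
or three.
\item The closures $D_6,D_9\subset\Xj$ of $\Delta(6),\Delta(9)$ are
$\Q$-Cartier. The preimage of $D_6\cup D_9$ in $\mathbb A_I$ is the locally
finite union of the hyperplanes $\PP(H/J)\cap\mathbb A_I$ with
$I\subset H\in\mathcal K$.
\item $\widehat X_o^{\mathcal K}\cong\M^M$.
\end{enumerate}
\end{thm}

\section{The graph of the discriminant}\label{sec:graph}

\subsection{Construction}
Let $Y=\PP(2^5,3^7)$ be the space of nonzero pairs
$(f_0,f_1)\in H_4\oplus H_6$ modulo
$(f_0,f_1)\sim(\lambda^2f_0,\lambda^3f_1)$. It has dimension $11$, and
$\M^M=Y\git_{\OO(1)}G$ by definition. The morphism
\[
 \iota\colon Y\to\PP(H_{12}^{\oplus2}),\qquad(f_0,f_1)\mapsto[f_0^3:\delta],
\]
satisfies $\iota^*\OO(1)=\OO_Y(6)$. It is injective, because
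$\lambda\mapsto(\lambda^2,\lambda^3)$ maps $\mu_6$ onto $\mu_3\times\mu_2$.

Let $Z$ be the normalization of the closure of the graph of
$[\delta]\colon Y\dashrightarrow P_{12}$, with projections
$\rho\colon Z\to Y$ and $\sigma\colon Z\to P_{12}$. It is the normalized
blow-up of the ideal generated by the coefficients of $\delta$. This ideal
defines an effective Cartier divisor $E$ on $Z$, and
$\rho^*\OO_Y(6)=\sigma^*\OO(1)\otimes\OO_Z(E)$. We put
\begin{equation}\label{eq:Lt}
 L_t:=\frac{1-t}6\,\sigma^*\OO(1)+\frac t6\,\rho^*\OO_Y(6)=L_0+\frac t6E.
\end{equation}
The morphism $\kappa=(\sigma,\iota\circ\rho)\colon Z\to Q$ is finite, and
$\kappa^*\OO(1-t,t)=6L_t$.

For $z\in Z$ we write $\rho(z)=(f_0,f_1)$ and $\sigma(z)=[F]$. The numbers
attached to $\kappa(z)$ are $m_p=\ord_pF$ and
$b_p=\min\{3\ord_pf_0,2\ord_pf_1\}$. Let $\Zss(t)$ be the locus where they
satisfy \eqref{eq:ss}. Off $E$ we have $[F]=[\delta]$, so $m_p\ge b_p$.
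On $E$ we have $\delta=0$, so $(f_0,f_1)=(-q^2,q^3)$ for some nonzero
$q\in H_2$. In particular $\dim\rho(E)=2$.

\subsection{A Jacobian identity}

\begin{lem}\label{lem:key}
Let $z\in Z$ and $p\in\PP^1$. If $m_p\ne b_p$, then $b_p=6e$ for some
$e\in\{0,1,2\}$, and
\[
 e+1\le m_p\le e+9.
\]
\end{lem}

\begin{proof}
If $f_0^3$ and $f_1^2$ have different orders at $p$, then $\delta$ is nonzero
of order $b_p$, and $m_p=b_p$. Hence $\ord_pf_0=2e$ and $\ord_pf_1=3e$ with
$0\le e\le2$.

Write $\{g,g'\}=g_ug'_v-g_vg'_u$ for the Jacobian. The chain rule gives
$\{f_1,\delta\}=3f_0^2\{f_1,f_0\}$. Thus $f_0^2$ divides $\{f_1,F\}$ at every
point of $Z\setminus E$. The pairs $(g,g')\in(H_8\setminus0)\times H_{16}$ with
$g\mid g'$ form a vector subbundle over $H_8\setminus0$, hence a closed set.
So $f_0^2$ divides $\{f_1,F\}$ at $z$ as well.

Let $p$ be the root of $u$, and put $m=m_p$. The lowest terms of $f_1$ and $F$
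contribute a nonzero multiple of
\[
 \{u^{3e}v^{6-3e},u^mv^{12-m}\}=6(6e-m)\,u^{3e+m-1}v^{17-3e-m}.
\]
Since $m\ne6e$, the quotient $\{f_1,F\}/f_0^2$ is a nonzero form of degree
eight whose order at $p$ is $m-e-1$. Therefore $0\le m-e-1\le8$.
\end{proof}

\begin{cor}\label{cor:walls}
Suppose that $(1-t)m_p+tb_p=6$ at a point of $Z$, with $0<t<1$. Then either
$(m_p,b_p)=(6,6)$, or $t=1-6/n$ for some $n\in\{7,8,9\}$ and $(m_p,b_p)$ is
$(n,0)$ or $(12-n,12)$. Hence $\Zss(t)$ is constant on each component of
$(0,1)\setminus\{\frac17,\frac14,\frac13\}$.
\end{cor}

\begin{proof}
Unless $m_p=b_p=6$, the number $6$ lies strictly between $m_p$ and $b_p$.
By Lemma \ref{lem:key}, either $b_p=0$ and $7\le m_p\le9$, or $b_p=12$ and
$3\le m_p\le5$.
\end{proof}

Let $S_6\subset P_{12}$ be the set of forms divisible by the cube of a linear
form, and $S_9$ the set of forms divisible by the square of a quadratic form.
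Both are closed and irreducible of dimension $10$. Their general members have
types $(3,1^9)$ and $(2,2,1^8)$. These members are stable and have ten general
roots, so their stabilizers in $\PGL_2$ are trivial.

\begin{cor}\label{cor:E}
The restriction $\sigma|_E$ is finite, and it maps each irreducible component
of $E$ onto $S_6$ or onto $S_9$.
\end{cor}

\begin{proof}
On $E$ we have $b_p=6\ord_pq$. At a root $p$ of $q$, Lemma \ref{lem:key} gives
$m_p\ge\ord_pq+1$ if $m_p\ne b_p$, and this inequality is clear if $m_p=b_p$.
So $[F]\in S_6\cup S_9$, and $[F]$ leaves only finitely many choices for $[q]$.
Finally, the Cartier divisor $E$ has pure dimension $10$.
\end{proof}

\subsection{The ball quotient as an orbit space}
Put $Z^\circ=\sigma^{-1}(P_{12}^{\mathrm s})$.

\begin{prop}\label{prop:open}
The complement of $Z^\circ$ in $Z$ has codimension at least two, and the period
map extends to a geometric quotient $\pi\colon Z^\circ\to X_o$ by $G$.
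\end{prop}

\begin{proof}
Every component of $E$ meets $Z^\circ$ by Corollary \ref{cor:E}.
To treat $Z\setminus E$, fix $p$ and suppose that $\ord_p\delta\ge3$.
If $f_0(p)\ne0$, then $f_0$ determines the $2$-jet of $f_1$ at $p$ up to sign.
If $f_0(p)=0$, then $\ord_pf_1\ge2$. Either case has codimension three in
$H_4\oplus H_6$. Letting $p$ vary proves the first assertion.

Next we show that the projective morphism $Z^\circ\to P_{12}^{\mathrm s}$ is
finite. By Corollary \ref{cor:E}, it suffices to show that $f_0^3+f_1^2=F$ has
finitely many solutions when $F$ is stable. Only finitely many solutions have
$f_0=0$ or $f_1=0$. So if there were infinitely many, there would be a smooth
locally closed curve of solutions along which the orders of $f_0$ and $f_1$ at
each root of $F$ are finite and constant. Let $(\dot f_0,\dot f_1)$ be a
nonzero tangent vector to this curve. Then $\ord_p\dot f_i\ge\ord_pf_i$ at the
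roots of $F$, and $3f_0^2\dot f_0+2f_1\dot f_1=0$. Thus
\[
 \frac{\dot f_0}{2f_1}=-\frac{\dot f_1}{3f_0^2}
\]
is a nonzero rational section of $\OO_{\PP^1}(-2)$, and it has a pole $p$.
This point is a common root of $f_0$ and $f_1$, hence a root of $F$.
The two expressions then give $\ord_pf_0<\ord_pf_1<2\ord_pf_0$.
It follows that $\ord_pf_0\ge2$ and $\ord_pf_1\ge3$, so $\ord_pF\ge6$.
This contradicts stability.

Consequently the geometric quotient $Z^\circ/G$ exists, is normal, and is
finite over $\mathcal D^{\mathrm s}$. It contains $\M$ as a dense open subset.
By Theorem \ref{thm:HL}, $X_o$ has the same properties. Both varieties are
therefore the normalization of the closure of the image of $\M$ in
$\mathcal D^{\mathrm s}$.
\end{proof}

\subsection{Multiplicities of the exceptional divisor}
For $(q,a,c)\in H_2\oplus H_4\oplus H_6$, let $w(q,a,c)=(f_0,f_1)$ be the pair
obtained by completing the cube in $x^3+qx^2+ax+c$. Explicitly,
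$3f_0=a-\frac13q^2$ and $2f_1=c-\frac13qa+\frac2{27}q^3$. The formula for the
discriminant of a cubic reads
\[
 -108\,\delta=q^2(a^2-4qc)+18qac-4a^3-27c^2.
\]

\begin{ex}\label{ex:9}
Let $F_0=q^2K$ be any form of type $(2,2,1^8)$. Choose $a\in H_4$ with
$a^2\equiv K\pmod q$, and write $K=a^2-4qc$. Along the arc
$w(q,\tau a,\tau^2c)$ we have
\[
 -108\,\delta=\tau^2F_\tau,\qquad F_\tau=F_0+\tau(18qac-4a^3)+O(\tau^2).
\]
\end{ex}

\begin{ex}\label{ex:6}
Let $F_0$ be any form of type $(3,1^9)$, and choose coordinates with
$F_0=4u^3K$. Choose $g\in H_3$ with $g^3\equiv K\pmod{u^3}$, and write
$K=g^3-u^3c$. Along the arc $w(u^2,\,2\tau ug,\,\tau^2g^2+\tau^3c)$ we have
\[
 -108\,\delta=\tau^3F_\tau,\qquad F_\tau=F_0+\tau(36u^3gc-27g^4)+O(\tau^2).
\]
\end{ex}

In both examples $K$ is nonzero at the multiple roots of $F_0$. Hence the
coefficient $\dot F$ of $\tau$ in $F_\tau$ is nonzero there too. The two arcs
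lift to arcs $\gamma_9$ and $\gamma_6$ in $Z$, with $\gamma_d(0)\in E$ and
$\sigma(\gamma_d(\tau))=[F_\tau]$.

For $d=6,9$, let $E_d\subset Z$ be the closure of $\pi^{-1}(\Delta(d))$.
It is a prime divisor, since the fibres of $\pi$ are three-dimensional orbits
of the connected group $G$.

\begin{prop}\label{prop:mult}
We have $E=3E_6+2E_9$ and $\pi^*\Delta(d)=E_d|_{Z^\circ}$. For general
$F_0\in S_d$, the arc $\gamma_d$ meets $E_d$ transversally at a smooth point of
$Z$ and of $E_d$.
\end{prop}

\begin{proof}
A component of $E$ lying over $S_d$ is $G$-invariant and meets $Z^\circ$.
Its image in $X_o$ is a prime divisor disjoint from $\M$, which must be
$\Delta(d)$ by Theorem \ref{thm:HL}(3). So this component is $E_d$, and
Corollary \ref{cor:E} gives $E=n_6E_6+n_9E_9$ for some integers $n_d\ge0$.

Take $F_0$ general in $S_d$. Since $\sigma|_E$ is finite and $Z$ is normal,
$\gamma_d(0)$ is a smooth point of $Z$ and of $E_d$, and lies on no other
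component of $E$. Suppose that $\gamma_d'(0)$ is tangent to $E_d$. Then
$F_\tau$ agrees to first order with an arc $\widetilde F_\tau$ in the cone over
$S_d$. The type of $\widetilde F_\tau$ is constant for small $\tau$, so a
multiple root $p$ of $F_0$ extends to a holomorphic root $p(\tau)$ of
$\widetilde F_\tau$. Differentiating $\widetilde F_\tau(p(\tau))=0$ at $\tau=0$
gives $\dot F(p)=0$, because $p$ is a multiple root. This is a contradiction.

Thus $\gamma_d$ is transversal to $E_d$, and $n_d$ is the order of $\delta$ in
$\tau$ along $\gamma_d$. The examples give $n_6=3$ and $n_9=2$.
Finally, a general point of $E_d$ has trivial stabilizer in $\PGL_2$.
By Luna's slice theorem \cite{Lun73}, $\pi$ is a principal bundle near such a
point, so $\pi^*\Delta(d)$ is reduced.
\end{proof}

\section{Ample models and the semi-toroidal compactification}\label{sec:models}

\begin{prop}\label{prop:rings}
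For rational $t$ and sufficiently divisible $k$, there are identifications
\[
 H^0(X_o,kA_t)=H^0(Z,kL_t)^G,
\]
compatible with products and with the inclusions obtained by increasing $t$.
In particular, $R(X_o;NA_0,NA_1)=R(Z;NL_0,NL_1)^G$ for sufficiently divisible
$N$.
\end{prop}

\begin{proof}
Theorem \ref{thm:HL}(2) gives $\pi^*\LL=L_0|_{Z^\circ}$, equivariantly.
By Proposition \ref{prop:mult} and \eqref{eq:Lt}, on $Z^\circ$ we have
\[
 \pi^*A_t=L_0+\frac t2E_6+\frac t3E_9=L_0+\frac t6E=L_t.
\]
Since $\pi$ is a geometric quotient, the sections of a line bundle on $X_o$ are
the invariant sections of its pullback. These extend uniquely to the normal
variety $Z$ by Proposition \ref{prop:open}.
\end{proof}

\begin{prop}\label{prop:quotient}
For $t\in[0,1]\cap\Q$ we have $\M_t\cong Z\git_{L_t}G$. Moreover,
$\M_1\cong\M^M$.
\end{prop}

\begin{proof}
Let $0<t<1$. The finite morphism $\kappa$ induces a finite morphism from the
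normal variety $Z\git_{L_t}G$ to $Q\git_{\OO(1-t,t)}G$, which is the K-moduli
space by Lemma \ref{lem:git}. Pairs with squarefree discriminant give stable
points of $Q$, and $\iota$ is injective. So this morphism is injective on the
dense open subset $\M$, and it is the normalization of the closure of the image
of $\M$.

For $t=1$, the same argument applied to $\iota$ gives
$\M_1\cong Y\git_{\OO(1)}G=\M^M$. This equals $Z\git_{L_1}G$ because
$\rho_*\OO_Z=\OO_Y$. For $t=0$, we have $\M_0\cong\Xbb=\Proj R(X_o,\LL)$ by
Theorem \ref{thm:HL}, and Proposition \ref{prop:rings} applies.
\end{proof}

\begin{prop}\label{prop:cusp}
For small rational $t>0$ we have $\Proj R(X_o,A_t)=\Xj$.
\end{prop}

\begin{proof}
Consider the pullback to $T_I$ of a Cartier multiple of $3D_6+2D_9$. It is an
effective divisor. By Theorem \ref{thm:Loo}(2), a connected group of
translations preserving it lifts to one preserving each hyperplane
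$\PP(H/J)\cap\mathbb A_I$. The direction spaces $(H\cap I^\perp)/J$ of these
hyperplanes have zero intersection, by the definition of $J$. So only finitely
many translations of $T_I$ preserve the divisor, and it is ample
\cite[Section 6, Application 1]{Mum70}.

Thus $3D_6+2D_9$ is ample on every fibre of $\nu$. It follows that
$\nu^*\LL+\frac t6(3D_6+2D_9)$ is ample for small $t>0$
\cite[Theorem 1.7.8 and Proposition 1.7.10]{Laz04}. This divisor restricts to
$A_t$ on $X_o$. The complement of $X_o$ has codimension five by
Theorem \ref{thm:Loo}(1), so the two divisors have the same section ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:rings}, we may work in sufficiently divisible degrees.

(1) The line bundles $NL_0$ and $NL_1$ are globally generated. Hence
$R(Z;NL_0,NL_1)$ is finitely generated by Zariski's lemma
\cite[Lemma 2.8]{HK00}, and so is its ring of invariants by Hilbert's theorem.
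Now apply Proposition \ref{prop:rings}.

(2) Combine Propositions \ref{prop:rings} and \ref{prop:quotient}.

(3) The endpoints are given by Theorem \ref{thm:HL}(1),
Proposition \ref{prop:quotient} and Theorem \ref{thm:Loo}(3).
For $0<t<\frac17$, the space $\M_t$ is the good quotient of $\Zss(t)$, which is
independent of $t$ by Corollary \ref{cor:walls}. By (2) and
Proposition \ref{prop:cusp}, it is $\Xj$.

(4) A section of $kA_t$ is an invariant section of $kL_1+\frac{k(t-1)}6E$.
Since $\rho(E)$ has codimension at least two in $Y$, it comes from a section
$\rho^*\Phi$ of $kL_1$, where $\Phi(f_0,f_1)$ is an invariant polynomial of
weighted degree $k$. We may assume $\Phi\ne0$. As
\[
 \LL+\tfrac16\Delta(6)+\tfrac13\Delta(9)=A_1-\tfrac13\Delta(6),
\]
it remains to prove that $\rho^*\Phi$ vanishes to order at least $k/3$ along
$E_6$. By Proposition \ref{prop:mult} and the finiteness of $\sigma|_E$, this
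order is the order in $\tau$ of $\Phi$ along the arc of Example \ref{ex:6}, for
general $F_0$.

Put $\tau=s^6$, $\tilde g=g(s^2u,v)$ and $\tilde c=c(s^2u,v)$.
The substitution $(u,v)\mapsto(su,s^{-1}v)$ lies in $G$ and takes
$(u^2,\,2\tau ug,\,\tau^2g^2+\tau^3c)$ to
\[
 \bigl(s^2\cdot u^2,\ \ s^4\cdot2u\tilde g,\ \
 s^6\cdot(\tilde g^2+s^6\tilde c)\bigr).
\]
The polynomial $\Phi\circ w$ is invariant, and it has degree $k$ when $q,a,c$
are given the weights $1,2,3$. Its value on the arc is therefore divisible by
$s^{2k}=\tau^{k/3}$.
\end{proof}

\section{Wall crossing and the Hodge polarization}\label{sec:walls}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
(1) Independence of $s_i$ follows from Corollary \ref{cor:walls}.
The inclusions of $\Zss(s_i)$ in $\Zss(t_{i-1})$ and $\Zss(t_i)$ induce
$\phi_i$ and $\psi_i$. Each $L_t$ descends to an ample class on $\M_t$, and
$L_s-L_t=\frac{s-t}6E$. So $E$ descends to an effective $\Q$-Cartier divisor on
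$\M_{s_i}$, still denoted by $E$, such that $E$ is $\phi_i$-ample and $-E$ is
$\psi_i$-ample.

At a general point of $E_6$, the triple root of $F$ has $(m_p,b_p)=(3,12)$.
Such a point is stable for $t<\frac13$, and all of $E_6$ is unstable for
$t>\frac13$. At a general point of $E_9$, the double roots have
$(m_p,b_p)=(2,6)$, so the point is stable for $t<1$. Since $\rho(E_9)$ is the
closure of one orbit, $\psi_4$ contracts the image of $E_9$. Every curve
contracted by $\psi_4$ has negative degree on $E$, so this image is the whole
exceptional locus.

Now let $1\le i\le3$ and $n=6+i$, so that $t_i=1-6/n$. Let $W^+$ and $W^-$ be
the subsets of $\Zss(t_i)$ where some $(m_p,b_p)$ equals $(n,0)$ and
$(12-n,12)$, respectively. Off $E$, the set $W^+$ parametrizes the surfaces
with a fibre of type $I_n$. By Corollary \ref{cor:walls},
\[
 \Zss(s_i)=\Zss(t_i)\setminus W^+,\qquad
 \Zss(s_{i+1})=\Zss(t_i)\setminus W^-.
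\]
A one-parameter subgroup as in Lemma \ref{lem:git} degenerates the image in $Q$
of a point of $W^\pm$ into the orbit of $([u^{12-n}v^n],[u^{12}:0])$.
Any other strictly semistable point has some $(m_p,b_p)=(6,6)$, and degenerates
to a point whose first component has type $(6,6)$. All these limits have
two-dimensional orbits. These orbits are closed in the semistable locus,
because a smaller orbit contains a Borel-fixed point and is unstable.
Since $\M_{t_i}\to Q\git G$ is finite, $W^+\cup W^-$ is the preimage of a
finite set $\Sigma\subset\M_{t_i}$. Both $\psi_i$ and $\phi_{i+1}$ are
isomorphisms over the complement of $\Sigma$.

The pair $(6,6)$ does not occur on $W^\pm$, because $\sum_pm_p=12$ and
$\sum_pb_p\le12$. Hence
\[
 \psi_i^{-1}(\Sigma)=(W^-\setminus W^+)/G,\qquad
 \phi_{i+1}^{-1}(\Sigma)=(W^+\setminus W^-)/G
\]
are spaces of stable, three-dimensional orbits. The pairs $(q,F)$ occurring on
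$E_6$ are exactly the pairs $(\ell^2,\ell^3K)$ with $\ell$ linear, and those
occurring on $E_9$ are the pairs $(q,q^2K)$. Indeed, each of these families is
closed and irreducible of dimension $10$, and contains the pair attached to a
general point of the corresponding divisor.

Since $W^-\subset E$, counting parameters gives
$\dim(W^-\setminus W^+)=n+1$. Thus $\dim\psi_i^{-1}(\Sigma)=n-2$.
For $n=9$ the set $W^-$ misses $E_9$, so the exceptional locus of $\psi_3$ is
the image of $E_6$.

On $W^+\cap E$ the factor $K$ has an $n$-fold root, so
$\dim(W^+\cap E)\le11-n$. Thus $E\cap\phi_{i+1}^{-1}(\Sigma)$ has dimension at
most $8-n$, and is empty for $n=9$. As $E$ is $\phi_{i+1}$-ample, we get
$\dim\phi_{i+1}^{-1}(\Sigma)\le9-n$. Hence $\phi_4$ is finite and birational
onto a normal variety, so it is an isomorphism. For $i=1,2$, both $\psi_i$ and
$\phi_{i+1}$ are small and $\psi_i$ is not an isomorphism. They form the flip
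with respect to $E$.

(2) For a family $\mathcal C\to S$ with divisor $\mathscr D$ and line bundle
$\mathscr L$, the Hodge $\Q$-line bundle is the class on $S$ whose pullback is
$K_{\mathcal C/S}+\frac{1-t}6\mathscr D+\frac t6\mathscr L$.
On $\PP^1\times Q$, the classes of $\mathscr D$ and $\mathscr L$ are
$\OO(12)\boxtimes\OO(1,0)$ and $\OO(12)\boxtimes\OO(0,1)$. So the Hodge bundle
on $Q$ is $\frac16\OO(1-t,t)$, and on $\M_t$ it is the descent of $L_t$.
It therefore agrees with $A_t$ on the orbit space $U$ of the $t$-stable points
of $Z^\circ$, which is open in both $X_o$ and $\M_t$.

All points of $Z^\circ\setminus E$ are $t$-stable, since $b_p\le m_p\le5$
there. So the only prime divisors of $X_o$ missing $U$ are $\Delta(6)$ for
$t\ge\frac13$ and $\Delta(9)$ for $t=1$, and these are contracted in $\M_t$.
By (1) and Theorem \ref{thm:main}(3), every prime divisor of $\M_t$ is the
strict transform of one on $X_o$. Hence $\M_t\setminus U$ contains no divisor,
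which proves the assertion.
\end{proof}

\end{document}
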